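\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sym}{S_\infty}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\ind}{in}

\begin{document}

\title[Short proofs for equivariant Markov bases]{Short proofs for equivariant lattice generators and Markov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahle, Krone, and Leykin found generators, up to symmetry, for the
lattice of a map given by a single monomial, and for its toric ideal
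when the monomial is $x_i^ax_j^b$. We give short, self-contained
proofs of both theorems. The Markov basis comes from one extremal
choice in a directed multigraph: switch edges until the multiplicity of
one particular edge is as close to $b$ as possible. No description of
the matching monoid is needed. We also prove that neither the width nor
the degree of this basis can be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many toric ideals in algebraic statistics come in infinite families on
which larger and larger symmetric groups act. Some families, such as
those of three-way tables, need ever more complicated
generators~\cite{DLO}. Others are generated by finitely many
orbits~\cite{HS,DEKL}, but the general finiteness theorems do not say
what the orbits are. Kahle, Krone, and Leykin~\cite{KKL} listed them in
a basic case. The purpose of this note is to derive their lists by a
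shorter route.

Let $K$ be a nonzero commutative ring, $\NN=\{1,2,\dots\}$, and
$[n]=\{1,\dots,n\}$. Write $\Omega_k$ for the set of $k$-tuples of
distinct elements of~$\NN$. Nonnegative integers $a_1,\dots,a_k$, not
all zero, define a monomial map
\[
\pi\colon K[y_\alpha\mid\alpha\in\Omega_k]\to K[x_i\mid i\in\NN],
\qquad y_\alpha\mapsto x_{\alpha_1}^{a_1}\cdots x_{\alpha_k}^{a_k},
\]
and a linear map on exponent vectors
\[
A_\pi\colon \bigoplus_{\Omega_k}\ZZ\to\bigoplus_{\NN}\ZZ,
\qquad e_\alpha\mapsto a_1e_{\alpha_1}+\dots+a_ke_{\alpha_k}.
\]
Both commute with the group $\Sym$ of permutations of $\NN$, which acts
on the indices.

\begin{defn}
A set whose $\Sym$-orbits span $\ker(A_\pi)$ over $\ZZ$ is an
\emph{equivariant lattice generating set}. A set whose $\Sym$-orbits
generate the ideal $\ker(\pi)$ is an \emph{equivariant Markov basis}.
Such a set has \emph{width} at most $n$ if each of its elements
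involves at most $n$ indices from~$\NN$. The least width of an
equivariant Markov basis is denoted $\width(\ker(\pi))$.
\end{defn}

We prove the two theorems of \cite{KKL}, whose numbering we take from
the arXiv version.
\begin{itemize}
\item[\textbf{(L)}] For every $k$, an explicit set of $(k^2+k-2)/2$
vectors, of width at most $k+2$, is an equivariant lattice generating
set \cite[Theorem~2.5, Corollary~2.6]{KKL}.
\item[\textbf{(M)}] For $y_{ij}\mapsto x_i^ax_j^b$ with coprime
$a>b\ge1$, four explicit families of binomials form an equivariant
Markov basis. Its largest degree is $\max(a+b,2a-b)$, and
$\width(\ker(\pi))=\max(4,a-b+2)$ \cite[Theorem~4.7]{KKL}.
\end{itemize}
Statement (L) improved a width bound of Hillar and Mart\'in del
Campo~\cite{HM}. Later work established finite equivariant Gr\"obner
bases for suitable orders~\cite{Krone} and finiteness theorems for
invariant lattices~\cite{LR}. We know of no proof of (L) or (M) other
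than the original ones.

The proof of (M) in \cite{KKL} factors $\pi$ through the matching
monoid ring of Draisma, Eggermont, Krone, and Leykin~\cite{DEKL}. It
imports the description of that monoid by inequalities
\cite[Proposition~3.1]{DEKL}, which is proved there by matching theory.
It then constructs monotone paths in the monoid, finds the pairs of
matrices without a common factor by an analysis of four cases, and
lifts the resulting binomials. We replace these steps by
Proposition~\ref{prop:key}, which concerns a single graph and produces
the binomials directly in the variables~$y_{ij}$. For (L), an additive
formula for the class of $e_\alpha$ modulo quadrics replaces the
slicing of tables and the induction on~$k$.

Several ingredients are not new. The generators themselves, the use of
unused indices in Section~\ref{sec:lattice}, and the integers $t_v$ of
Lemma~\ref{lem:t} come from~\cite{KKL}. Our count of the edges avoiding
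a vertex is the slack in the column inequalities of \cite{DEKL,KKL}.
Proposition~\ref{prop:degrees} is due to Aoki and
Takemura~\cite[Section~5]{AT}, and its proof here condenses the
argument of Draisma and Knopper given in \cite[Proposition~4.1]{KKL}.
Induction on a distance is a standard way to verify a Markov
basis~\cite{TA}, and our lower bounds use indispensable monomials in
the sense of~\cite{ATY}. Everything we use is proved below.

Section~\ref{sec:lattice} proves (L). Section~\ref{sec:tools} sets up
the language of graphs and illustrates the method, and
Section~\ref{sec:markov} proves (M). These two sections do not depend
on Section~\ref{sec:lattice}. Section~\ref{sec:conclusion} has some
closing comments.

\section{Equivariant lattice generators}\label{sec:lattice}

Call two tuples \emph{adjacent} if they differ in exactly one position.
Any two tuples of the same length, each with distinct entries from an
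infinite set $S$, are joined by a chain of adjacent tuples of this
kind. Indeed, one can change the entries of the first, one at a time,
to elements of $S$ used by neither tuple, and then change these to the
entries of the second.

Let $r\in[k]$, and let $\beta\in\Omega_{k-1}$ avoid $p$ and $q$. Put
$f_r(p,q;\beta)=e_\alpha-e_{\alpha'}$, where $\alpha$ and $\alpha'$
arise from $\beta$ by inserting $p$ and $q$, respectively, in
position~$r$. Then
\begin{equation}\label{eq:Af}
A_\pi f_r(p,q;\beta)=a_r(e_p-e_q).
\end{equation}
A \emph{quadric} is a vector
\[
f_r(p,q;\beta)-f_r(p,q;\beta'),
\]
where $p\ne q$ and $\beta,\beta'$ are adjacent and avoid $p$ and~$q$.
It involves exactly $k+2$ indices. Let $\Quad^{(k)}$ be the set of
quadrics with indices in $[k+2]$, and let $Q$ be the lattice spanned by
its orbits, that is, by all quadrics. A bar denotes the class
modulo~$Q$.

\begin{prop}\label{prop:additive}
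There are classes $\varepsilon$ and $\delta_r(p)$, for $r\in[k]$ and
$p\in\NN$, such that $\delta_r(1)=0$ and
\[
\overline{e_\alpha}=\varepsilon+\delta_1(\alpha_1)+\dots+\delta_k(\alpha_k)
\qquad\text{for all }\alpha\in\Omega_k.
\]
\end{prop}

\begin{proof}
The class of $f_r(p,q;\beta)$ does not change when $\beta$ is replaced
by an adjacent tuple avoiding $p$ and $q$, so it is independent
of~$\beta$. Let $\delta_r(p)$ be the class of $f_r(p,1;\beta)$. Taking
$\beta$ to avoid $p$, $q$, and $1$ shows that the class of
$f_r(p,q;\beta)$ is $\delta_r(p)-\delta_r(q)$. Hence
$\overline{e_\alpha}-\sum_r\delta_r(\alpha_r)$ takes equal values on
adjacent tuples, and is therefore a constant~$\varepsilon$.
\end{proof}

Choose a basis $\lambda^1,\dots,\lambda^{k-1}$ of the lattice
$\Lambda=\{\lambda\in\ZZ^k\mid\sum_r a_r\lambda_r=0\}$, and set
\[
w_i=\sum_{r=1}^k\lambda^i_r\,f_r(1,2;\beta^{i,r}),
\]
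where the $\beta^{i,r}\in\Omega_{k-1}$ are arbitrary tuples avoiding
$1$ and~$2$.

\begin{thm}\label{thm:lattice}
The set $\Quad^{(k)}\cup\{w_1,\dots,w_{k-1}\}$ is an equivariant
lattice generating set of $\ker(A_\pi)$.
\end{thm}

\begin{proof}
These vectors lie in the kernel by~\eqref{eq:Af}. Conversely, let
$v=\sum_\alpha v_\alpha e_\alpha\in\ker(A_\pi)$, and let $n_{rp}$ be
the sum of the $v_\alpha$ with $\alpha_r=p$. The equation $A_\pi v=0$
says that $(n_{1p},\dots,n_{kp})\in\Lambda$ for every~$p$. Adding its
coordinates gives $(\sum_ra_r)(\sum_\alpha v_\alpha)=0$, so
$\sum_\alpha v_\alpha=0$. Proposition~\ref{prop:additive} now yields
\[
\overline v=\sum_{p\ne1}\ \sum_{r=1}^k n_{rp}\,\delta_r(p).
\]
Each inner sum is an integer combination of the classes
$\sum_r\lambda^i_r\delta_r(p)$. These are the classes of the vectors
$\sigma w_i$, for any $\sigma\in\Sym$ with $\sigma(1)=p$ and
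$\sigma(2)=1$.
\end{proof}

\begin{cor}
The lattice $\ker(A_\pi)$ is spanned by the orbits of $(k^2+k-2)/2$
vectors, each involving at most $k+2$ indices.
\end{cor}

\begin{proof}
The orbit of a quadric is determined by the two positions in which its
tuples vary, so $\binom k2$ quadrics suffice. Add the $k-1$ vectors
$w_i$, formed with $\beta^{i,r}=(3,\dots,k+1)$.
\end{proof}

\section{Examples and tools}\label{sec:tools}

From now on $k=2$ and $\pi(y_{ij})=x_i^ax_j^b$, where $a>b\ge1$ are
coprime. As in~\cite{KKL}, we read $y_{ij}$ as an edge $i\to j$. A
monomial is then the same thing as a directed multigraph on $\NN$ with
finitely many edges and no loops, and we call it a \emph{graph}. The
exponent of $x_v$ in $\pi(G)$ is $a\outd_G(v)+b\ind_G(v)$, where
$\outd_G$ and $\ind_G$ denote out-degree and in-degree.

A \emph{switch} replaces two edges $u\to p$ and $q\to v$ having four
distinct endpoints by $u\to v$ and $q\to p$. A \emph{reversal} reverses
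the three edges of a directed triangle. Both moves can be undone, and
both preserve all in-degrees and out-degrees. The next definition and
lemma describe when these degrees can change within a fiber of~$\pi$.

\begin{defn}
A pair $(u,v)$ of distinct vertices is \emph{admissible} for $G$ if $G$
has at least $b$ edges leaving $u$, at least $a$ edges entering $v$,
and at least $a-b$ edges avoiding (that is, not incident to)~$u$.
\end{defn}

Admissibility depends only on the in-degrees and out-degrees, so
switches preserve it.

\begin{lemma}\label{lem:t}
If $\pi(G)=\pi(H)$, then there are integers $t_v$ with $\sum_vt_v=0$
and
\[
\outd_G(v)-\outd_H(v)=b\,t_v,\qquad \ind_G(v)-\ind_H(v)=-a\,t_v .
\]
Every pair $(u,v)$ with $t_u>0>t_v$ is admissible for~$G$.
\end{lemma}

\begin{proof}
The $t_v$ exist because the exponents of $x_v$ agree and $\gcd(a,b)=1$.
Comparing total degrees shows that $G$ and $H$ have the same number $d$
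of edges, so $\sum_vt_v=0$. If $t_u>0>t_v$, then $\outd_G(u)\ge b$ and
$\ind_G(v)\ge a$. The number $d-\outd_G(u)-\ind_G(u)$ of edges of $G$
avoiding $u$ exceeds the corresponding number for $H$ by $(a-b)t_u$, so
it is at least $a-b$.
\end{proof}

\begin{example}
Let $(a,b)=(2,1)$, so that $y_{12}y_{32}-y_{21}y_{31}\in\ker(\pi)$. The
pair $(1,2)$ is admissible for both $y_{12}^2y_{34}$ and
$y_{13}y_{42}^2$. The first graph has too many edges $1\to2$ and the
second too few. One switch corrects this in each case, and then a
relabeling of the binomial applies:
\begin{align*}
y_{12}^2y_{34}&\ \longrightarrow\ (y_{12}y_{32})\,y_{14}
\ \longrightarrow\ (y_{21}y_{31})\,y_{14},\\
y_{13}y_{42}^2&\ \longrightarrow\ (y_{12}y_{42})\,y_{43}
\ \longrightarrow\ (y_{21}y_{41})\,y_{43}.
\end{align*}
The pair $(1,2)$ is also admissible for $y_{12}^2y_{23}$ and
$y_{13}y_{32}^2$, where no switch is possible. These two obstructions
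are themselves terms of generators, of types (iii) and (iv) below.
\end{example}

\section{Equivariant Markov bases in width two}\label{sec:markov}

The binomials of \cite[Theorem~4.7]{KKL} are the following.
\begin{enumerate}[(i)]
\item $y_{12}y_{34}-y_{14}y_{32}$.
\item $y_{12}y_{23}y_{31}-y_{21}y_{32}y_{13}$.
\item For $0\le n\le a-b$ and nonnegative integers $c_{1j},c_{2j}$ with
$\sum_{j\ge3}c_{1j}=a-b-n$ and $\sum_{j\ge3}c_{2j}=n$,
\[
y_{12}^{b+n}\prod_{j\ge3}y_{j2}^{c_{1j}}y_{2j}^{c_{2j}}
-y_{21}^{b+n}\prod_{j\ge3}y_{j1}^{c_{1j}}y_{1j}^{c_{2j}}.
\]
\item For $1\le n\le b$,
\[
y_{12}^{b-n}y_{13}^{n}y_{32}^{a-b+n}-y_{21}^{b-n}y_{23}^{n}y_{31}^{a-b+n}.
\]
\end{enumerate}
Types (i) and (ii) are the switch and the reversal. A binomial of type
(iii) or (iv) has the form $M-\tau M$, where $\tau$ is the
transposition $(1\,2)$ and the first term $M$ satisfies
\begin{equation}\label{eq:M}
\outd_M(1)=\outd_M(2)+b,\qquad \ind_M(1)=0,\qquad \ind_M(2)=a.
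\end{equation}
Thus $x_1$ and $x_2$ have the same exponent in $\pi(M)$, and all the
listed binomials lie in $\ker(\pi)$.

\begin{prop}[Aoki--Takemura]\label{prop:degrees}
Two graphs $G$ and $H$ with the same in-degrees and out-degrees are
connected by switches and reversals.
\end{prop}

\begin{proof}
We use induction on the number of edges, the empty graph being trivial.
A common edge can be deleted, so it suffices to create one. Suppose
that there is none, and that no switch in $G$ or $H$ creates one. Then:
\begin{itemize}
\item[$(*)$] If $u\to v$ is an edge of one graph, the other graph has
edges $u\to p$ and $q\to v$, and any two such edges satisfy $p=q$.
\end{itemize}
Indeed, the edges exist because the degrees agree. We have $p\ne v$ and
$q\ne u$ because no edge is common, so $p\ne q$ would allow a switch
creating $u\to v$.

Label the vertices so that $G$ contains $1\to2$ and, by $(*)$, $H$
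contains $1\to3\to2$. Since $G$ contains $1\to2$, applying $(*)$ to
$1\to3$ shows that $G$ contains $2\to3$, and applying it to $3\to2$
shows that $G$ contains $3\to1$. Reversing the triangle
$1\to2\to3\to1$ in $G$ creates the common edge $1\to3$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $(1,2)$ be admissible for $G$. After some switches and a relabeling
of the vertices $j\ge3$, the graph $G$ is divisible by the first term
of a binomial of type \textup{(iii)} or \textup{(iv)}.
\end{prop}

\begin{proof}
Apply switches so that the multiplicity $m$ of the edge $1\to2$ is as
close to $b$ as possible.

\emph{Suppose $m<b$.} There are at least $b-m>0$ edges $1\to p$ with
$p\ne2$, and at least $a-m>0$ edges $q\to2$ with $q\ne1$. Two such
edges with $p\ne q$ could be switched, raising $m$ by one. So all these
$p$ and $q$ are the same vertex, which we label~$3$. Then
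$y_{12}^my_{13}^{b-m}y_{32}^{a-m}$ divides $G$. This is the first term
of (iv) with $n=b-m$.

\emph{Suppose $m\ge b$.} Let $r$ and $s$ be the numbers of edges
$j\to2$ and $2\to j$, respectively, with $j\ge3$. Then $m+r\ge a$, and
we claim that $r+s\ge a-b$. This is clear if $m=b$. If $m>b$, an edge
avoiding both $1$ and $2$ could be switched with $1\to2$, lowering $m$
by one. So every edge avoiding $1$ meets $2$, and there are at least
$a-b$ such edges. This proves the claim. Now put $n=\max(0,a-b-r)$.
Then $0\le n\le a-b$ and
\[
b+n\le m,\qquad a-b-n\le r,\qquad n\le s.
\]
Hence $G$ contains $b+n$ edges $1\to2$, together with $a-b-n$ edges
$j\to2$ and $n$ edges $2\to j$ with $j\ge3$. They form the first term
of a binomial of type (iii).
\end{proof}

For the lower bounds, call a monomial \emph{solitary} if no other
monomial has the same image under~$\pi$. A solitary monomial cannot
occur in an element of $\ker(\pi)$, since its image could not cancel.
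On the other hand, a monomial that occurs in an element of an ideal is
divisible by a monomial that occurs in some generator. Consequently:
\begin{itemize}
\item[$(**)$] If $M$ occurs in an element of $\ker(\pi)$ and all proper
divisors of $M$ are solitary, then $M$ occurs in some element of every
generating set of $\ker(\pi)$.
\end{itemize}

\begin{thm}\label{thm:markov}
For coprime $a>b\ge1$, the binomials \textup{(i)--(iv)} form an
equivariant Markov basis of $\ker(\pi)$. Their largest degree is
$\max(a+b,2a-b)$, and
\[
\width(\ker(\pi))=\max(4,a-b+2).
\]
\end{thm}

\begin{proof}
Let $J\subseteq\ker(\pi)$ be the ideal generated by the orbits of
(i)--(iv). Since $\pi$ sends monomials to monomials, its kernel is
spanned over $K$ by the differences $G-H$ with $\pi(G)=\pi(H)$. We show
that $G-H\in J$ by induction on $\sum_v|t_v|$, with $t_v$ as in
Lemma~\ref{lem:t}. If this sum is zero, Proposition~\ref{prop:degrees}
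applies. Otherwise relabel so that $t_1>0>t_2$. Then $(1,2)$ is
admissible for~$G$. Switches change neither the $t_v$ nor the class of
$G$ modulo $J$, so by Proposition~\ref{prop:key} we may assume that
$G=MR$, where $M-\tau M$ is of type (iii) or (iv) and $R$ is a
monomial. Replace $G$ by $(\tau M)R$, which is congruent to it
modulo~$J$. By~\eqref{eq:M}, this lowers $t_1$ by one, raises $t_2$ by
one, and leaves the other $t_v$ unchanged. The induction hypothesis now
gives $G-H\in J$.

The four types have degrees $2$, $3$, $a+n$, and $a+n$, which gives the
stated maximum. They involve $4$, $3$, at most $a-b+2$, and $3$
indices. In particular they form finitely many orbits, and the width is
at most $\max(4,a-b+2)$.

For the reverse inequality, apply $(**)$ to the monomials
\[
y_{12}y_{34}\qquad\text{and}\qquad y_{12}^b\,y_{32}\,y_{42}\cdots y_{a-b+2,\,2}.
\]
They occur in (i) and in (iii) with $n=0$, and they involve $4$ and
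$a-b+2$ indices. The proper divisors of the first are solitary because
$a>b>0$. A proper divisor $D$ of the second has fewer than $a$ edges,
so it has no admissible pair. By Lemma~\ref{lem:t}, any graph with the
same image has the same in-degrees and out-degrees as~$D$. All its
edges then enter $2$, so the out-degrees force it to equal~$D$. Thus
$D$ is solitary too.
\end{proof}

The same reasoning shows that the degree is optimal as well.

\begin{cor}\label{cor:degree}
Every generating set of $\ker(\pi)$ has an element of degree at least
$\max(a+b,2a-b)$.
\end{cor}

\begin{proof}
We apply $(**)$ to $M=y_{13}^by_{32}^a$ and to
$M=y_{12}^ay_{23}^{a-b}$, which occur in (iv) with $n=b$ and in (iii)
with $n=a-b$. In both graphs, $2$ is the only vertex of in-degree at
least $a$, and $(1,2)$ is the only admissible pair. It ceases to be
admissible when any edge is deleted. So a proper divisor $D$ of $M$ has
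no admissible pair, and any graph $H$ with $\pi(H)=\pi(D)$ has the same
in-degrees and out-degrees as~$D$. Some vertex $w$ meets all edges of
$D$, and hence, by its degree, all edges of~$H$. In both graphs the
multiplicities of $v\to w$ and $w\to v$ are then the out-degree and
in-degree of~$v$. Therefore $H=D$.
\end{proof}

\begin{remark}
The width argument in \cite{KKL} asserts that the fiber of
$y_{12}^by_{32}\cdots y_{a-b+2,\,2}$ consists of two monomials. For
$b=1$ it consists of $a+1$ monomials: for instance, when $a=2$ it is
$\{y_{12}y_{32},\,y_{21}y_{31},\,y_{13}y_{23}\}$. The width formula is
unaffected, since the argument by $(**)$ covers all~$b$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Proposition~\ref{prop:key} explains where the two larger families come
from. Type (iv) appears when switches cannot raise the multiplicity of
$1\to2$ to $b$, and type (iii) appears otherwise. The proof of
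Theorem~\ref{thm:markov} connects two monomials of a fiber using
exactly $\frac12\sum_v|t_v|$ moves of these two types. No path can use
fewer, because such a move changes $\sum_v|t_v|$ by at most two, while
switches and reversals do not change it.

Lemma~\ref{lem:t} relies on the relations between $a$ and $b$ forming a
lattice of rank one. For monomials in three or more variables the rank
is larger, and our argument does not give a Markov basis in that
setting.

\end{document}
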